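\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eff}{\overline{\operatorname{Eff}}}
\newcommand{\nef}{\operatorname{Nef}}

\title{Nef cycles on the variety of lines: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1cm}

\begin{abstract}
We give a short proof of Ottem's theorem that the pseudoeffective cone of surfaces on the variety of lines of a very general cubic fourfold is strictly smaller than the nef cone. A dimension count, Siu's bigness criterion and the Hodge index theorem replace the degeneration to a Lagrangian fibration.
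\end{abstract}

\section*{Introduction}

A nef divisor or curve class is always pseudoeffective. Debarre--Ein--Lazarsfeld--Voisin \cite{DELV} discovered that this fails for $2$-cycles on certain abelian fourfolds, and Ottem \cite{Ottem} found a simply connected example. The purpose of this paper is to give a simpler proof of his result:

\begin{maintheorem}[Ottem]\label{main}
If $Y\subset \PP^5$ is a very general cubic fourfold and $X$ is its variety of lines, then $\eff_2(X)\subsetneq \nef^2(X)$.
\end{maintheorem}

Both cones lie in the plane spanned by $g^2$ and $c$, where $g$ and $c$ are the Chern classes of the dual tautological bundle $U^\vee$. One side of $\eff_2(X)$ is given by an observation of Voisin \cite{Voisin}, whose short proof we include. The difficulty is the other side, where one needs an inequality
\[
c\cdot Z\ \ge\ \delta\, g^2\cdot Z
\]
with the same $\delta>0$ for all surfaces $Z\subset X$. Ottem obtains it by specializing cycles, by means of relative Hilbert schemes, to a Pfaffian cubic whose associated K3 surface is elliptic. He then intersects $c_2(X)$ with the fibers of the resulting Lagrangian fibration. Classes of surfaces on a hyperk\"ahler fourfold can also be bounded using Huybrechts' description of the K\"ahler cone, as in \cite[\S 6]{DHMV}.

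We prove the inequality on $X$ itself, without hyperk\"ahler geometry. The only property of $Y$ that it requires is that the lines through each point form a curve. If $c\cdot Z$ is small, we find a multisection of the family of lines over $Z$ which has small degree in $Y$, and apply the Hodge index theorem to it. This use of a multisection is borrowed from the proofs of Bogomolov's instability theorem \cite{Bogomolov,ALS}, although that theorem is not needed.

The proof of Theorem \ref{main} is given in Section \ref{lines}. Section \ref{chern} is a complement: by computing a value for $\delta$, we show that $c_2(X)$ is not pseudoeffective, which was left open in \cite{Ottem}.

\section{Preliminaries}

All varieties are complex and projective, and a surface is always reduced and irreducible. On a smooth fourfold $X$, the cone $\eff_2(X)$ is the closed convex cone generated by the numerical classes of surfaces, and $\nef^2(X)$ is its dual under the intersection pairing.

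We use two textbook facts about nef divisors $A,B$ on an irreducible, possibly singular, variety $V$.
\begin{itemize}
\item \emph{Hodge index inequality} \cite[Theorem 1.6.1]{Laz}. If $\dim V=2$, then $(A^2)(B^2)\le (A\cdot B)^2$.
\item \emph{Siu's criterion} \cite[Theorem 2.2.15]{Laz}. If $\dim V=3$ and $A^3>3A^2\cdot B$, then $A-B$ is big. In particular, a positive multiple of $A-B$ is linearly equivalent to an effective divisor.
\end{itemize}

\section{The variety of lines}\label{lines}

Let $Y\subset\PP^5$ be a very general cubic fourfold, with hyperplane class $H$. Its variety of lines $X\subset Gr(2,6)\subset \PP^{14}$ is a smooth fourfold with $K_X=0$. Let $U$ be the tautological subbundle on $X$, and put $g=c_1(U^\vee)$ and $c=c_2(U^\vee)$. The universal line $P=\PP(U)$ has two projections
\[
X\xleftarrow{\ p\ }P\xrightarrow{\ q\ }Y .
\]
We put $h=q^*H$ and write $g,c$ also for their pullbacks to $P$. The divisors $g$ and $h$ are nef on $P$. As $\OO_P(h)$ is a quotient of $p^*U^\vee$, we have
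\begin{equation}\label{rel}
c=h(g-h).
\end{equation}

Like \cite{Ottem}, we start from the standard description of the cohomology of $X$, which enters only in \S\ref{end}. The map $p_*q^*$ sends a generator of $H^{3,1}(Y)$ to the class of a non-zero holomorphic $2$-form $\omega$ on $X$ \cite{BD}. The class in $H^4(X,\QQ)$ of any surface is a linear combination of $g^2$ and $c$, and
\begin{equation}\label{numbers}
g^4=108,\qquad g^2\cdot c=45,\qquad c^2=27;
\end{equation}
see \cite[Lemma 4 and Remark 9]{Amerik}.

\subsection{Lines through a point}

We first recall why every fiber of $q$ is a curve. Given $y\in Y$, choose coordinates in which $y=(1:0:\dots:0)$ and the tangent hyperplane at $y$ is $x_5=0$. On this hyperplane $Y$ has equation $x_0f_2+f_3=0$, where $f_i$ is a form of degree $i$ in $x_1,\dots,x_4$, and
\[
q^{-1}(y)=\{f_2=f_3=0\}\subset\PP^3 .
\]
The vanishing of $f_2$ imposes ten conditions on the pair $(Y,y)$, while $y$ has only four parameters. So on a general $Y$ we have $f_2\ne0$ for every $y$. A common factor of $f_2$ and $f_3$ would then make $x_0f_2+f_3$ reducible, which is impossible because a smooth cubic fourfold contains no $\PP^3$. Hence $q^{-1}(y)$ is a curve of degree six.

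\begin{lemma}\label{degree}
There is an $\epsilon\in(0,1)$ such that $gh\cdot T\ge \epsilon\, g^2\cdot T$ for every surface $T\subset P$.
\end{lemma}

\begin{proof}
The map $p$ embeds each fiber of $q$ in $\PP^{14}$. Containing a given curve imposes at least five conditions on a quartic hypersurface, because any five points impose independent conditions. Since $\dim Y=4$, a general quartic contains no component of any fiber. Its preimage $D\in|4g|$ in $P$ is therefore finite over $Y$. So $h$ is ample on $D$, and so is $h-\epsilon g$ for some small rational $\epsilon>0$.

The class $4g\cdot T$ is represented by an effective $1$-cycle on $D$: take $D\cap T$ if $T\not\subset D$, and cut $T$ with another general quartic if $T\subset D$. Hence $(h-\epsilon g)\cdot g\cdot T\ge0$.
\end{proof}

\subsection{A bound for surfaces}

The following is the main step of the proof.

\begin{proposition}\label{bound}
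Every surface $Z\subset X$ satisfies $c\cdot Z\ge \frac{\epsilon}{4}\, g^2\cdot Z$.
\end{proposition}

\begin{proof}
Put $n=g^2\cdot Z>0$. We may assume that $c\cdot Z<n/4$. On the threefold $R=p^{-1}(Z)$, the relation \eqref{rel} gives
\[
g^3\cdot R=0,\qquad g^2h\cdot R=gh^2\cdot R=n,\qquad h^3\cdot R=n-c\cdot Z>\tfrac34 n .
\]
Thus $(4h)^3\cdot R>48n=3(4h)^2g\cdot R$. By Siu's criterion, $m(4h-g)|_R$ is represented by an effective divisor $\sum m_iT_i$ for some $m>0$. Intersecting with $gh$ and with $g^2$, we get
\[
\sum m_i\,(gh\cdot T_i)=3mn,\qquad \sum m_i\,(g^2\cdot T_i)=4mn .
\]
All terms are non-negative, so some component $T$ has $g^2\cdot T>0$ and
\[
\mu:=\frac{gh\cdot T}{g^2\cdot T}\le\frac34 .
\]
On the other hand, $\mu\ge\epsilon$ by Lemma \ref{degree}. Since $g^2\cdot T>0$, the surface $T$ maps onto $Z$. The projection formula, the relation \eqref{rel} and the Hodge index inequality on $T$ now give
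\begin{equation}\label{key}
\frac{c\cdot Z}{g^2\cdot Z}=\frac{c\cdot T}{g^2\cdot T}=\frac{gh\cdot T-h^2\cdot T}{g^2\cdot T}\ \ge\ \mu(1-\mu).
\end{equation}
The right-hand side is at least $\epsilon/4$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Put $v=3g^2-5c$. By \eqref{numbers},
\[
v\cdot c=0,\qquad v^2=297,\qquad v\cdot g^2=99 .
\]
The next lemma and its proof are due to Voisin \cite[Lemma 1.1 and Proposition 2.4]{Voisin}.

\begin{lemma}[Voisin]\label{vnef}
The class $v$ is nef.
\end{lemma}

\begin{proof}
Write $[\omega]=p_*q^*\gamma$ with $\gamma\in H^{3,1}(Y)$. The class $\gamma\cdot H$ lies in $H^{4,2}(Y)=0$, so \eqref{rel} gives $[\omega]\cdot c=p_*\big(q^*(\gamma\cdot H)\cdot(g-h)\big)=0$. For a surface $Z$ of class $av+bc$ we therefore have
\[
0\le\int_Z\omega\wedge\overline\omega=3a\int_X g^2\wedge\omega\wedge\overline\omega .
\]
The last integral is positive, since $g$ is ample and $\omega\neq0$. So $v\cdot Z=297a\ge0$.
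\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha=av+bc$ be pseudoeffective. The inequalities of Lemma \ref{vnef} and Proposition \ref{bound} pass to positive combinations and limits, so
\begin{equation}\label{two}
297a=v\cdot\alpha\ge0,\qquad 27b=c\cdot\alpha\ge\tfrac\epsilon4\, g^2\cdot\alpha\ge0 .
\end{equation}
If $\alpha'=a'v+b'c$ is also pseudoeffective, then $\alpha\cdot\alpha'=297aa'+27bb'\ge0$. Hence $\eff_2(X)\subseteq\nef^2(X)$.

The nef class $v$ violates \eqref{two}, because $c\cdot v=0$ and $g^2\cdot v=99$. So $v$ is not pseudoeffective, and the inclusion is strict.
\end{proof}

\begin{remark}
The proof of Proposition \ref{bound} works for every smooth cubic fourfold on which the lines through each point form a curve. This hypothesis is also necessary. Indeed, if $Z$ is a surface of lines through one point, then none of these lines lies in a general hyperplane, so $c\cdot Z=0$.
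\end{remark}

\section{The second Chern class}\label{chern}

Theorem \ref{main} does not require a value for $\epsilon$, but such a value gives more information about the class $c_2(X)=5g^2-8c$. Ottem \cite{Ottem} showed that this class is not big and asked whether it is pseudoeffective. To answer this, we use two further properties of a general cubic fourfold: it contains no plane, and all fibers of $q$ are reduced \cite[\S3]{GK}.

\begin{lemma}\label{explicit}
Lemma \ref{degree} holds with $\epsilon=\frac2{23}$.
\end{lemma}

\begin{proof}
Put $n=g^2\cdot T$ and $d=gh\cdot T$. We must show that $2n\le 23d$, and may assume that $n>0$, so that $p(T)$ is a surface. Let $D\subset P$ be the preimage of a general hyperplane of $\PP^{14}$. It has the following properties.
\begin{enumerate}
\item[(i)] $D$ is smooth, and the cycle $D\cdot T$ is an integral curve $C$. This is Bertini's theorem.
\item[(ii)] $D$ contains no component of a fiber of $q$ over $q(T)$. Indeed, as $Y$ contains no plane, such a component is not a line in $\PP^{14}$. It thus imposes at least three conditions on a hyperplane, while $\dim q(T)\le2$.
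\item[(iii)] For general $t\in C$, the divisor $D$ meets the fiber of $q$ through $t$ transversally away from $t$. Indeed, the fibers are reduced, so by Bertini's theorem this holds for any $t\in T$ and a general hyperplane through $p(t)$. The variety of such pairs is irreducible, so it also holds for a general hyperplane and general $t\in C$.
\end{enumerate}

By (i) and (ii), the map $D\to Y$ is finite and flat of degree six over a neighbourhood of $q(T)$. Since $K_P=g-2h$ and $K_Y=-3H$, its relative canonical class is $2g+h$. Let $B$ be the normalization of $C$, and put $\Gamma=B\times_YD$. Then $\Gamma$ is a Gorenstein curve, finite and flat of degree six over $B$, and $K_{\Gamma/B}$ is the pullback of $2g+h$. We regard $B$ as a component of $\Gamma$ by means of the tautological section. From $g^2h^3=g^2(g^2-c)=63$ and $H^4=3$ we get $q_*(g^2)=21H$. Therefore
\[
g\cdot B=n,\qquad h\cdot B=d,\qquad g\cdot\Gamma=21d,\qquad h\cdot\Gamma=6d .
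\]

If $B$ has multiplicity at least two in $\Gamma$, then $2n\le21d$ because $g$ is nef. Otherwise $\Gamma$ is generically reduced by (iii), and hence reduced. Write $\Gamma=B\cup\Gamma'$, where $\Gamma'$ has degree five over $B$, and let $\ell$ be the length of $B\cap\Gamma'$. By adjunction, $\ell=K_{\Gamma/B}\cdot B=2n+d$. The Riemann--Hurwitz formula for the normalization of $\Gamma'$ gives $\chi(\OO_{\Gamma'})\le5\chi(\OO_B)$, so
\[
\chi(\OO_\Gamma)=\chi(\OO_B)+\chi(\OO_{\Gamma'})-\ell\ \le\ 6\chi(\OO_B)-\ell .
\]
By Riemann--Roch on $\Gamma$, we conclude that
\[
2n+d=\ell\ \le\ 6\chi(\OO_B)-\chi(\OO_\Gamma)=\tfrac12\deg K_{\Gamma/B}=24d.\qedhere
\]
\end{proof}

\begin{corollary}
On the variety of lines of a very general cubic fourfold, the class $13c-g^2$ is nef. The class $c_2(X)$ lies in the interior of $\nef^2(X)$ and is not pseudoeffective.
\end{corollary}

\begin{proof}
Let $Z\subset X$ be a surface. Either $c\cdot Z\ge\frac14\,g^2\cdot Z$, or \eqref{key} holds with $\frac2{23}\le\mu\le\frac34$, in which case $\mu(1-\mu)\ge\frac{42}{529}>\frac1{13}$. So $13c-g^2$ is nef. By \eqref{numbers} we have $(13c-g^2)\cdot c_2(X)=-63$, so $c_2(X)$ is not pseudoeffective. Finally, $c_2(X)=\frac13(5v+c)$ is a positive combination of two linearly independent nef classes.
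\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} H. Abo, R. Lazarsfeld and G. G. Smith, \emph{Ramification and discriminants of vector bundles and a quick proof of Bogomolov's theorem}, arXiv:2204.10352.

\bibitem{Amerik} E. Amerik, \emph{A computation of invariants of a rational self-map}, Ann. Fac. Sci. Toulouse Math. 18 (2009); arXiv:0707.3947.

\bibitem{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I 301 (1985), 703--706.

\bibitem{Bogomolov} F. A. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979), 499--555.

\bibitem{DELV} O. Debarre, L. Ein, R. Lazarsfeld and C. Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. 147 (2011), 1793--1818.

\bibitem{DHMV} O. Debarre, D. Huybrechts, E. Macr\`i and C. Voisin, \emph{Computing Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}, J. Amer. Math. Soc. 37 (2024); arXiv:2201.08152.

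\bibitem{GK} F. Gounelas and A. Kouvidakis, \emph{Geometry of lines on a cubic fourfold}, Int. Math. Res. Not. (2024); arXiv:2109.08493.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Ottem} J. C. Ottem, \emph{Nef cycles on some hyperk\"ahler fourfolds}, arXiv:1505.01477 (2015).

\bibitem{Voisin} C. Voisin, \emph{Coniveau 2 complete intersections and effective cones}, Geom. Funct. Anal. 19 (2010), 1494--1513.

\end{thebibliography}

\end{document}
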